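\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hek}{\mathbb{H}^{k}}
\newcommand{\Rk}{\mathbb{R}^{2k}}
\newcommand{\Sk}{\mathbb{S}^{2k-1}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bv}[1]{b\beta_{\mathrm{v},#1}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[An elementary proof that BPiLG implies BWGL]{An elementary proof that BPiLG implies BWGL in the Heisenberg groups}
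\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Rigot proved that a subset of a Heisenberg group with big pieces of intrinsic Lipschitz graphs (BPiLG) satisfies the bilateral weak geometric lemma (BWGL). We give a short proof of the quantified form of this theorem, starting from the definitions. It yields approximation by vertical hyperplanes directly, and it needs neither Semmes surfaces, nor the classification of general monotone sets, nor dyadic cubes.
\end{abstract}

\maketitle

\section{Introduction} \label{sect:introduction}

The theory of G.~David and S.~Semmes~\cite{DS} compares various ways of saying that a set is rectifiable with bounds. Two of them are to contain a big piece of a Lipschitz graph in every ball, and to be bilaterally close to a plane in most balls. In the Heisenberg group $\Hek$ the relevant graphs are the intrinsic Lipschitz graphs of B.~Franchi, R.~Serapioni and F.~Serra Cassano~\cite{FSSC}. The two resulting conditions, BPiLG (Definition~\ref{def:BPiLG}) and BWGL (Definition~\ref{def:bwgl}), come from~\cite{CFO} and~\cite{NY,FOR} respectively. This note gives a simpler proof of the following theorem of S.~Rigot~\cite[Theorem~1.1]{R}.

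\begin{theorem} \label{thm:main}
Every subset of $\Hek$ with BPiLG satisfies the BWGL.
\end{theorem}

We prove it for all $k\geq 1$, for both vertical and arbitrary hyperplanes, and with the uniformity of constants stated in~\cite[Theorem~5.1]{R}, see Theorem~\ref{thm:quantified}.

The proof in~\cite{R} shows that intrinsic Lipschitz graphs are Semmes surfaces, and then quotes the BWGL for Semmes surfaces from K.~F\"assler, T.~Orponen and S.~Rigot~\cite{FOR}. That result rests on an integral-geometric estimate and on a stability theorem for monotone sets due to A.~Naor and R.~Young~\cite[Proposition~66]{NY}. The stability theorem rests in turn on the classification of measurable monotone sets by J.~Cheeger and B.~Kleiner~\cite{CK}, extended to $\Hek$. A further argument passes from arbitrary to vertical hyperplanes. Finally the BWGL is transferred from the graphs to the set by means of dyadic cubes and a lemma of John--Nirenberg type from~\cite[Part~IV]{DS}.

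This transfer was later carried out in metric spaces by the same method~\cite{BHHLN}, and the same chain of results is invoked in the recent paper~\cite[Remark~6.17]{CFZ}. Other approaches to the flatness of intrinsic Lipschitz graphs give one-sided estimates: the weak geometric lemma in $\mathbb{H}^1$~\cite{CFO}, and the much finer strong geometric lemmas of~\cite{CLY1,CLY2}, which use a Dorronsoro theorem or foliated corona decompositions.

None of these results is used below. The tools we take for granted are those of basic analysis, mainly the theorems of Tonelli and Arzel\`a--Ascoli. There are two main simplifications.

The first is to work with a Lipschitz function whose zero set is the graph, and to count the horizontal segments along which this function changes sign twice. A change of variables shows that such segments are rare. Limits are now uniform limits of functions, so the only objects to classify are graphs with no such segment at all. An argument about quadratic polynomials shows that these are vertical hyperplanes, for all $k$ at once.

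The second is a greedy selection of pairwise disjoint big pieces, modelled on the proof of Vitali's covering lemma. It takes a few lines, and it replaces the dyadic cubes, the passage between continuous and discrete Carleson conditions, and the John--Nirenberg lemma.

The principle that non-monotonicity along horizontal lines is summable over scales, and forces flatness where it is small, is not new. It is due to Cheeger, Kleiner and Naor~\cite{CK,CKN}, and it also underlies~\cite{NY,FOR}. More specific debts are recorded where they occur.

Section~\ref{sect:preliminaries} fixes notation. Section~\ref{sect:lip-graphs} contains the count of sign changes and the rigidity statement. In Section~\ref{sect:BWGL} we estimate the measure of the set of non-flat balls that meet one given graph. The greedy selection, which ends the proof, is in Section~\ref{sect:BPILG-implies-BWGL}.

\section{Preliminaries} \label{sect:preliminaries}

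We use the normalizations of~\cite{R}. Fix $k\geq 1$ and put $n=2k+1$. The group $\Hek$ is $\Rk\times\R$ with the product
\[
(v,t)\cdot(v',t')=\bigl(v+v',\,t+t'+\omega(v,v')/2\bigr),
\]
where $\omega(v,v')=\sum_{j=1}^k (v_jv'_{j+k}-v_{j+k}v'_j)$. The distance is $d(p,q)=\|q^{-1}\cdot p\|$ with $\|(v,t)\|=(|v|^4+16t^2)^{1/4}$, and balls $B(p,r)$ are open. Left translations are isometries, and the automorphism $\delta_s(v,t)=(sv,s^2t)$ multiplies distances by $s$. Lebesgue measure $\calL$ on $\Hek$ is invariant under left and right translations, and $\calL(B(p,r))=\calL(B(0,1))\,r^{n+1}$.

We identify $v\in\Rk$ with $(v,0)\in\Hek$, so that $p\cdot tv$ stands for $p\cdot(tv,0)$. Note that $tv\cdot t'v=(t+t')v$ and $d(p,p\cdot v)=|v|$. For $v\neq0$ the set $\{p\cdot tv:t\in\R\}$ is called a \emph{horizontal line}, or a \emph{$v$-line}.

\begin{definition}
A closed set $E\subset\Hek$ is \emph{$C$-Ahlfors regular} if its $n$-dimensional Hausdorff measure satisfies $C^{-1}r^n\leq\calH^n(E\cap B(p,r))\leq Cr^n$ whenever $p\in E$ and $r>0$.
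\end{definition}

In that case $\calH^n(E\cap B(q,r))\leq C(2r)^n$ for every $q\in\Hek$.

\section{Intrinsic Lipschitz graphs} \label{sect:lip-graphs}

In this section $\lambda\in(0,1)$, the vector $\nu$ belongs to the unit sphere $\Sk$ of $\Rk$, and $x_\nu(v,t)=\langle v,\nu\rangle$. The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend only on $k$ and $\lambda$.

\subsection{Defining functions}

\begin{definition} \label{def:lip-graphs}
A set $\Gamma\subset\Hek$ is an \emph{intrinsic $\lambda$-Lipschitz graph}, with direction $\nu$, if it meets every $\nu$-line and
\[
|x_\nu(p)-x_\nu(q)|\leq\lambda\, d(p,q)\quad\text{for all }p,q\in\Gamma.
\]
\end{definition}

This is the definition of~\cite{R} written out. Indeed the inequality says that $p^{-1}\cdot q$ lies outside the cone $\{w:\lambda\|w\|<|x_\nu(w)|\}$ used there.

Call $f:\Hek\to\R$ \emph{$(\lambda,\nu)$-admissible} if $f-x_\nu$ is $\lambda$-Lipschitz. Such a function is $2$-Lipschitz and satisfies
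\begin{equation} \label{e:increasing}
f(p\cdot t\nu)-f(p)\geq(1-\lambda)t\quad\text{for all }p\in\Hek,\ t\geq0.
\end{equation}
So $f$ has exactly one zero $p^*$ on the $\nu$-line through $p$, and
\begin{equation} \label{e:zero}
d(p,p^*)\leq|f(p)|/(1-\lambda).
\end{equation}

\begin{lemma} \label{lem:defining}
An intrinsic $\lambda$-Lipschitz graph $\Gamma$ with direction $\nu$ is the zero set of a $(\lambda,\nu)$-admissible function.
\end{lemma}

\begin{proof}
McShane's formula $h(p)=\inf_{q\in\Gamma}\{x_\nu(q)+\lambda d(p,q)\}$ defines a $\lambda$-Lipschitz function equal to $x_\nu$ on $\Gamma$. Thus $f=x_\nu-h$ is admissible and vanishes on $\Gamma$. It vanishes nowhere else, since each $\nu$-line meets $\Gamma$ and carries only one zero of $f$.
\end{proof}

For descriptions of intrinsic Lipschitz graphs as level sets in greater generality, see~\cite{V}. Until the end of Section~\ref{subsect:rigidity} we fix a $(\lambda,\nu)$-admissible function $f$ and write $\Gamma=\{f=0\}$. The next lemma is a standard substitute for the Ahlfors regularity of $\Gamma$.

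\begin{lemma} \label{lem:measure}
$(i)$ For $p\in\Hek$ and $a,r>0$ we have
\[
\calL(B(p,r)\cap\{|f|\leq a\})\lesssim ar^n.
\]
$(ii)$ There is a Borel measure $\mu$ carried by $\Gamma$ such that, for all $r>0$, we have $\mu(B(p,r))\lesssim r^n$ if $p\in\Hek$ and $\mu(B(p,r))\gtrsim r^n$ if $p\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\V=\nu^\perp\times\R$, and let $|A|$ be the $2k$-dimensional Lebesgue measure of $A\subset\V$. The map $(w,t)\mapsto w\cdot t\nu$ is a volume-preserving diffeomorphism from $\V\times\R$ to $\Hek$. Put $\pi(w\cdot t\nu)=w$. A $\nu$-line that meets $B(p,r)$ has length at most $2r$ in $B(p,r)$ and at least $2r$ in $B(p,2r)$. Therefore
\[
\calL(B(p,r))\leq 2r\,|\pi(B(p,r))|\leq\calL(B(p,2r)),
\]
which gives $|\pi(B(p,r))|\approx r^n$. By~\eqref{e:increasing} each $\nu$-line has length at most $2a/(1-\lambda)$ in $\{|f|\leq a\}$, and $(i)$ follows.

The map $\pi:\Gamma\to\V$ is a bijection that takes compact sets to compact sets, hence Borel sets to Borel sets. So $\mu(A)=|\pi(A\cap\Gamma)|$ is a Borel measure, and it satisfies the upper bound. Let $p\in\Gamma$ and $c=(1-\lambda)/3$. If $q\in B(p,cr)$ then $|f(q)|<2cr$, so $q^*\in B(p,r)$ by~\eqref{e:zero}. Hence $\mu(B(p,r))\geq|\pi(B(p,cr))|\gtrsim r^n$.
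\end{proof}

\subsection{Counting zigzags}

On $X=\Hek\times(\Rk\setminus\{0\})\times(0,1)$ consider the measure
\[
dm(q,v,\tau)=d\calL(q)\,\frac{dv}{|v|^{n}}\,d\tau.
\]
We call $(q,v,\tau)\in X$ a \emph{zigzag} of $f$ if the numbers $f(q)$, $f(q\cdot\tau v)$, $f(q\cdot v)$ are nonzero and alternate in sign. The zigzags form an open set $Z(f)\subset X$. As in~\cite[Section~3]{CK}, we detect them by the excess in a triangle inequality.

\begin{proposition} \label{prop:few}
For all $z\in\Hek$ and $R>0$,
\[
m\bigl(\{(q,v,\tau)\in Z(f):q\in B(z,R),\ |v|<R\}\bigr)\lesssim R^n.
\]
\end{proposition}

\begin{proof}
Let $u$ be the indicator function of $B(z,2R)\cap\{f>0\}$ and put
\[
N(v)=\int|u(q\cdot v)-u(q)|\,d\calL(q).
\]
If $u(q\cdot v)\neq u(q)$, then either $|d(q,z)-2R|\leq|v|$, or else $q\in B(z,2R)$ and $|f(q)|\leq2|v|$. By the formula for the volume of balls and Lemma~\ref{lem:measure}~$(i)$,
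\begin{equation} \label{e:N}
N(v)\lesssim R^n|v|\quad\text{for }|v|\leq R.
\end{equation}
The quantity
\[
|u(q)-u(q\cdot\tau v)|+|u(q\cdot\tau v)-u(q\cdot v)|-|u(q)-u(q\cdot v)|
\]
is nonnegative on $X$, and it equals $2$ on the set to be measured. By the right invariance of $\calL$, its integral in $q$ is $N(\tau v)+N((1-\tau)v)-N(v)$. It is therefore enough to prove, uniformly in $\tau\in(0,1)$ and $a\in(0,R)$, that
\begin{equation} \label{e:telescope}
\int_{a<|v|<R}\bigl(N(\tau v)+N((1-\tau)v)-N(v)\bigr)\frac{dv}{|v|^n}\lesssim R^n.
\end{equation}
Write $I(a,b)=\int_{a<|v|<b}N(v)|v|^{-n}\,dv$. Since $v$ ranges over a space of dimension $n-1$, we get from~\eqref{e:N} that $I(a,b)\lesssim R^n\log(b/a)$ for $0<a<b\leq R$. For the same reason a change of variables gives
\[
\int_{a<|v|<R}N(\tau v)\frac{dv}{|v|^n}=\tau I(\tau a,\tau R)\leq\tau I(a,R)+\tau I(\tau a,a).
\]
The last term is $\lesssim R^n\tau\log(1/\tau)\leq R^n$. Add the same estimate with $1-\tau$ in place of $\tau$, and subtract the finite number $I(a,R)$. This proves~\eqref{e:telescope}.
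\end{proof}

\subsection{Graphs without zigzags are vertical hyperplanes} \label{subsect:rigidity}

A \emph{vertical hyperplane} is a set $S\times\R$ where $S$ is an affine hyperplane of $\Rk$.

\begin{proposition} \label{prop:rigidity}
If $Z(f)=\emptyset$, then $\Gamma$ is a vertical hyperplane.
\end{proposition}

The plan of finding horizontal lines in $\Gamma$ and joining them by further lines is taken from~\cite[Section~4]{CK}. The representation of horizontal lines by parabolas is also well known, see for instance~\cite{NY2}.

\begin{proof}
\emph{Step 1: a horizontal line that meets $\Gamma$ twice lies in $\Gamma$.}
Let $p$ and $p\cdot v$ be distinct points of $\Gamma$, and suppose that $f(p\cdot tv)\neq0$ for some $t>1$. Take a small $a\neq0$ with the sign of $f(p\cdot tv)$, and consider the tilted line
\[
\ell(s)=p\cdot a\nu\cdot s(v-2a\nu).
\]
We have $\ell(0)=p\cdot a\nu$ and $\ell(1)=p\cdot v\cdot(-a\nu)$. By~\eqref{e:increasing}, $f(\ell(0))$ has the sign of $a$ and $f(\ell(1))$ has the opposite sign. By continuity, $f(\ell(t))$ has the sign of $a$ if $|a|$ is small enough. This is a zigzag, which is excluded. So $p\cdot tv\in\Gamma$ for all $t\geq1$. The same argument, started from the points $p\cdot2v$ and $p\cdot v$, covers $t\leq1$.

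\smallskip
\emph{Step 2: if $p\in\Gamma$, then $p\cdot(0,t)\in\Gamma$ for all $t\in\R$.}
Choose $e\in\Rk$ with $\omega(\nu,e)=1$. For $(y,t)\in\R^2$ let $\varphi(y,t)$ be the unique real number such that
\[
p\cdot(ye,t)\cdot\varphi(y,t)\nu\in\Gamma.
\]
We know that $\varphi(0,0)=0$, and we must show that $\varphi(0,t)=0$. If $g$ is a polynomial of degree at most two, the group law gives
\[
\ell_g(y):=p\cdot(ye,g(y))\cdot g'(y)\nu=p\cdot(g'(0)\nu,g(0))\cdot y(e+g''\nu).
\]
So $\ell_g$ is a horizontal line, and $\ell_g(y)\in\Gamma$ if and only if
\begin{equation} \label{e:ode}
g'(y)=\varphi(y,g(y)).
\end{equation}
Call such a polynomial $g$ a \emph{solution} if~\eqref{e:ode} holds for all $y\in\R$. We use three facts.
\begin{itemize}
\item[(a)] The difference of two solutions has no simple real root.
\item[(b)] If~\eqref{e:ode} holds for two values of $y$, then $g$ is a solution.
\item[(c)] For each $(y,t)\in\R^2$ there is a solution with $g(y)=t$.
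\end{itemize}
Fact (a) is immediate from~\eqref{e:ode}, and (b) is Step~1. For (c), let $q=p\cdot(ye,t)\cdot\varphi(y,t)\nu\in\Gamma$. The function $\alpha\mapsto f\bigl(q\cdot(\nu\cos\alpha+e\sin\alpha)\bigr)$ is positive at $0$ and negative at $\pi$, so it vanishes at some $\alpha\in(0,\pi)$. By Step~1 the $(e+\nu\cot\alpha)$-line through $q$ lies in $\Gamma$. This line is $\ell_g$ for the polynomial with $g(y)=t$, $g'(y)=\varphi(y,t)$ and $g''=\cot\alpha$, which proves (c).

We claim that any two solutions differ by a constant. Let $g_1,g_2$ be solutions with nonconstant difference. By (a) this difference has the form $2c((y-y_0)^2+\rho^2)$ with $c\neq0$. Putting $a=y_0-\rho$ and $b=y_0+\rho$, we get
\[
g_2(y)-g_1(y)=c(y-a)^2+c(y-b)^2.
\]
Suppose that $a\neq b$. The polynomial $g_1+c(y-a)^2=g_2-c(y-b)^2$ agrees to first order with $g_1$ at $a$ and with $g_2$ at $b$, so it is a solution by (b). By symmetry so is $g_1+c(y-b)^2$. The difference of these two solutions has degree one, contrary to (a). Hence $a=b$.

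Thus the difference $h$ of any two solutions is a constant or a multiple of a square $(y-a)^2$, and in both cases
\begin{equation} \label{e:discriminant}
(h')^2=2hh''.
\end{equation}
Return to $g_2-g_1=2c(y-a)^2$. By (c) there is a solution $g_3$ with $g_3(a)\neq g_1(a)$. At the point $a$, the polynomials $g_1-g_3$ and $g_2-g_3$ have the same nonzero value and the same derivative. By~\eqref{e:discriminant} they have the same second derivative. So $c=0$, and this contradiction proves the claim.

In particular the solutions given by (c) at $(0,0)$ and at $(0,t)$ have the same derivative at $0$. This means that $\varphi(0,t)=\varphi(0,0)=0$.

\smallskip
\emph{Step 3: conclusion.}
By Step~2 we have $\Gamma=S\times\R$ for some $S\subset\Rk$. If $v,v'\in S$ are distinct, the horizontal line $t\mapsto v\cdot t(v'-v)$ meets $\Gamma$ at $t=0$ and $t=1$. By Step~1, $S$ contains the line through $v$ and $v'$. So $S$ is an affine subspace. It meets each line parallel to $\nu$ exactly once, so it is a hyperplane.
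\end{proof}

\subsection{Big pieces of intrinsic Lipschitz graphs}

\begin{definition} \label{def:BPiLG}
Let $C\geq1$, $\lambda\in(0,1)$ and $\theta>0$. A set $E\subset\Hek$ has \emph{BPiLG with constants $(C,\lambda,\theta)$} if it is $C$-Ahlfors regular and every ball $B(p,r)$ centered on $E$ satisfies
\[
\calH^n(E\cap\Gamma\cap B(p,r))\geq\theta r^n
\]
for some intrinsic $\lambda$-Lipschitz graph $\Gamma$. Both $\Gamma$ and its direction may depend on the ball.
\end{definition}

\section{Bilateral weak geometric lemma} \label{sect:BWGL}

\subsection{Definitions}

For a nonempty set $E\subset\Hek$, any $p\in\Hek$ and $s>0$, put
\[
\bv{E}(p,s)=\frac1s\,\inf_V\Bigl\{\sup_{q\in E\cap B(p,s)}\dist(q,V)+\sup_{q\in V\cap B(p,s)}\dist(q,E)\Bigr\},
\]
where $V$ runs over the vertical hyperplanes and $\sup\emptyset=0$. Letting $V$ run over all affine hyperplanes of $\R^{2k+1}$ defines $b\beta_E(p,s)$. Clearly $b\beta_E\leq\bv{E}$.

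When $E$ is Ahlfors regular, we equip $E\times(0,\infty)$ with the measure $d\sigma=d\calH^n(p)\,ds/s$, and we write
\[
T(z,r)=(E\cap B(z,r))\times(0,r).
\]
A measurable set $A\subset E\times(0,\infty)$ is \emph{$\gamma$-Carleson} if $\sigma(A\cap T(z,r))\leq\gamma r^n$ for all $z\in E$ and $r>0$.\footnote{The numbers $\bv{E}$ and $b\beta_E$ are $\sigma$-measurable. Indeed, after multiplication by $s$ they are nondecreasing under inclusion of the balls $B(p,s)$. Their left and right limits in $s$ are therefore semicontinuous in $(p,s)$, and for each $p$ these limits agree for all but countably many $s$.}

\begin{definition} \label{def:bwgl}
An Ahlfors regular set $E$ satisfies the \emph{BWGL} if, for each $\epsilon\in(0,1)$, the set of $(p,s)\in E\times(0,\infty)$ with $b\beta_E(p,s)>\epsilon$ is $\gamma(\epsilon)$-Carleson for some finite $\gamma(\epsilon)$.
\end{definition}

Using $\bv{E}$ instead gives an equivalent condition~\cite{NY,FOR}. We do not need this fact, because we estimate the larger numbers $\bv{E}$.

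\subsection{Non-flat balls contain many zigzags}

The following compactness statement plays the role of~\cite[Proposition~66]{NY}. For $K>1$ define the window
\[
W_K(p,s)=B(p,Ks)\times(s/K,Ks).
\]

\begin{lemma} \label{lem:compactness}
Given $\lambda\in(0,1)$ and $\eta>0$, the following holds for all $K$ large enough in terms of $k$, $\lambda$ and $\eta$. Let $f$ be $(\lambda,\nu)$-admissible for some $\nu\in\Sk$, and let $\Gamma=\{f=0\}$. If $\dist(p,\Gamma)<s$ and $\bv{\Gamma}(p,2s)\geq\eta$, then
\[
m\bigl(\{(q,v,\tau)\in Z(f):(q,|v|)\in W_K(p,s)\}\bigr)\geq s^n/K.
\]
\end{lemma}

\begin{proof}
The function $q\mapsto s^{-1}f(p\cdot\delta_s(q))$ is again $(\lambda,\nu)$-admissible, and the map $(q,v,\tau)\mapsto(p\cdot\delta_s(q),sv,\tau)$ multiplies $m$ by $s^n$. So we may assume that $p=0$ and $s=1$.

Suppose that there are counterexamples $f_j$, $\nu_j$, $\Gamma_j$ with $K_j\to\infty$. The functions $f_j$ are $2$-Lipschitz and $|f_j(0)|\leq2$. After passing to a subsequence, $\nu_j\to\nu$ and $f_j$ converges locally uniformly to a $(\lambda,\nu)$-admissible function $f$.

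If the open set $Z(f)$ were nonempty, it would contain a compact set $Y$ with $m(Y)>0$. For large $j$, every $(q,v,\tau)\in Y$ would be a zigzag of $f_j$ with $(q,|v|)\in W_{K_j}(0,1)$. This would give $m(Y)<1/K_j\to0$. Hence $Z(f)=\emptyset$, and $V=\{f=0\}$ is a vertical hyperplane by Proposition~\ref{prop:rigidity}. Apply~\eqref{e:zero} to $f$ at the points of $\Gamma_j$, and to $f_j$ at the points of $V$. We obtain
\[
\eta\leq\bv{\Gamma_j}(0,2)\leq\frac{1}{1-\lambda}\sup_{B(0,2)}|f_j-f|\longrightarrow0,
\]
a contradiction.
\end{proof}

\subsection{Balls that meet a given graph}

In the next statement $E$ and $\Gamma$ need not be related in any way. The comparison of their $\beta$-numbers follows~\cite[Section~4.3]{R}, and the use of the measures $M_2$ and $M_3$ is a continuous form of~\cite[Part~IV, Lemma~1.42]{DS}.

\begin{proposition} \label{prop:one-graph}
Let $E$ be $C$-Ahlfors regular, let $\Gamma$ be an intrinsic $\lambda$-Lipschitz graph, and let $\epsilon\in(0,1)$. For $z\in E$ and $r>0$, the set
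\[
D=\{(p,s)\in T(z,r):\dist(p,\Gamma)<s,\ \bv{E}(p,s)>\epsilon\}
\]
satisfies $\sigma(D)\leq Ar^n$, where $A$ depends only on $k$, $C$, $\lambda$ and $\epsilon$.
\end{proposition}

\begin{proof}
Implicit constants may now depend on $k$, $C$, $\lambda$ and $\epsilon$. Take $f$ and $\mu$ from Lemmas~\ref{lem:defining} and~\ref{lem:measure}. Put $\eta=\epsilon/8$, fix $K\geq1/\eta$ as in Lemma~\ref{lem:compactness}, and let $R=(K+1)r$. Define a measure $M=M_1+M_2+M_3$ on $\Hek\times[0,\infty)$ as follows.
\begin{itemize}
\item $M_1$ is the image under $(q,v,\tau)\mapsto(q,|v|)$ of the restriction of $m$ to the zigzags of $f$ with $q\in B(z,R)$ and $|v|<R$.
\item $M_2$ is the image under $q\mapsto(q,\dist(q,\Gamma))$ of the restriction of $\calH^n$ to $E\cap B(z,R)$.
\item $M_3$ is the image under $q\mapsto(q,\dist(q,E))$ of the restriction of $\mu$ to $B(z,R)$.
\end{itemize}
By Proposition~\ref{prop:few}, the regularity of $E$ and Lemma~\ref{lem:measure}~$(ii)$, the total mass of $M$ is $\lesssim r^n$. We claim that
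\begin{equation} \label{e:window}
M(W_K(p,s))\gtrsim s^n\quad\text{for all }(p,s)\in D.
\end{equation}

Let $(p,s)\in D$, and note that $B(p,Ks)\subset B(z,R)$ and $Ks<R$. At least one of the following holds:
\begin{itemize}
\item[(1)] $\bv{\Gamma}(p,2s)\geq\eta$;
\item[(2)] some $q\in E\cap B(p,2s)$ has $\dist(q,\Gamma)\geq2\eta s$;
\item[(3)] some $q\in\Gamma\cap B(p,2s)$ has $\dist(q,E)\geq2\eta s$.
\end{itemize}
Indeed, suppose that all three fail. Choose a vertical hyperplane $V$ for which both suprema in the definition of $\bv{\Gamma}(p,2s)$ are less than $2\eta s$. Each point of $(E\cup V)\cap B(p,s)$ is then within $2\eta s$ of a point of $\Gamma$. That point lies in $B(p,2s)$, so it is within $2\eta s$ of both $V$ and $E$. Thus $\bv{E}(p,s)\leq8\eta=\epsilon$, which is false on $D$.

In case (1), Lemma~\ref{lem:compactness} gives $M_1(W_K(p,s))\geq s^n/K$. In case (2), the points of $B(q,\eta s)$ lie in $B(p,3s)$ and their distance to $\Gamma$ belongs to $(\eta s,4s)$. Since $K\geq1/\eta>4$, we get
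\[
M_2(W_K(p,s))\geq\calH^n(E\cap B(q,\eta s))\gtrsim s^n.
\]
In case (3) we get in the same way $M_3(W_K(p,s))\geq\mu(B(q,\eta s))\gtrsim s^n$. This proves~\eqref{e:window}.

For $t>0$ we have $(q,t)\in W_K(p,s)$ if and only if $(p,s)\in W_K(q,t)$. By~\eqref{e:window} and Tonelli's theorem,
\begin{align*}
\sigma(D)&\lesssim\int\frac{M(W_K(p,s))}{s^n}\,d\sigma(p,s)\\
&=\int_{\{t>0\}}\int_{t/K}^{Kt}\frac{\calH^n(E\cap B(q,Ks))}{s^n}\,\frac{ds}{s}\,dM(q,t).
\end{align*}
The inner integral is at most $2C(2K)^n\log K$, and so $\sigma(D)\lesssim r^n$.
\end{proof}

\section{BPiLG implies BWGL} \label{sect:BPILG-implies-BWGL}

Since $b\beta_E\leq\bv{E}$, the next theorem contains Theorem~\ref{thm:main} and its quantified form~\cite[Theorem~5.1]{R}.

\begin{theorem} \label{thm:quantified}
Let $E\subset\Hek$ have BPiLG with constants $(C,\lambda,\theta)$, and let $\epsilon\in(0,1)$. Then the set
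\[
\mathcal{B}_\epsilon=\{(p,s)\in E\times(0,\infty):\bv{E}(p,s)>\epsilon\}
\]
is $\gamma(\epsilon)$-Carleson with $\gamma(\epsilon)=6^nCA/\theta$, where $A=A(k,C,\lambda,\epsilon)$ is the constant of Proposition~\ref{prop:one-graph}.
\end{theorem}

\begin{proof}
Fix $z\in E$ and $r>0$, and put $T_1=T(z,r)$. As long as $T_j\neq\emptyset$, choose $(p_j,s_j)\in T_j$ such that $s<2s_j$ for all $(p,s)\in T_j$. Then choose an intrinsic $\lambda$-Lipschitz graph $\Gamma_j$ such that
\[
F_j=E\cap\Gamma_j\cap B(p_j,s_j)\quad\text{satisfies}\quad\calH^n(F_j)\geq\theta s_j^n,
\]
and discard the balls that meet this piece:
\[
T_{j+1}=\{(p,s)\in T_j:B(p,s)\cap F_j=\emptyset\}.
\]
If $i<j$ then $(p_j,s_j)\in T_{i+1}$, so $F_i\cap F_j=\emptyset$. All the sets $F_j$ lie in $E\cap B(z,2r)$, whence
\begin{equation} \label{e:packing}
\theta\sum_j s_j^n\leq C(2r)^n.
\end{equation}
In particular either the process stops or $s_j\to0$. In both cases each $(p,s)\in T_1$ belongs to $T_j\setminus T_{j+1}$ for some $j$. For this $j$ we have $s<2s_j$ and $B(p,s)\cap F_j\neq\emptyset$, so that
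\[
(p,s)\in T(p_j,3s_j)\quad\text{and}\quad\dist(p,\Gamma_j)<s.
\]
Applying Proposition~\ref{prop:one-graph} to each $\Gamma_j$ and $T(p_j,3s_j)$, and then~\eqref{e:packing}, we conclude that
\[
\sigma(\mathcal{B}_\epsilon\cap T(z,r))\leq\sum_jA(3s_j)^n\leq\frac{6^nCA}{\theta}\,r^n. \qedhere
\]
\end{proof}

\begin{remark}
The constant $K$ of Lemma~\ref{lem:compactness} comes from a compactness argument, so we obtain no formula for $\gamma$ in terms of $\epsilon$ and $\lambda$. None is given in~\cite{R} either. All the other steps are effective.
\end{remark}

\end{document}
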